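# WEAK PHASES FROM $B$ DECAYS TO TWO LIGHT MESONS BEYOND FIRST ORDER IN THE QUARK MASSES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how accurately flavor symmetry can determine the CKM phase from charmless $B$ decays. We first show that no method based on flavor-tagged rates and flavor symmetry alone is free of first-order SU(3) breaking. We then derive a sum rule for the penguin amplitude induced by $m_d-m_u$ in the $I=2$ channel of $B\to\pi\pi$. The part not due to $\pi^0$–$\eta$ mixing, previously modeled or estimated dimensionally, is proportional to the amount by which an SU(3) triangle for $B^+\to K\pi,\ K\eta$ fails to close. This gives an equation for the weak phase with no unknown strong phases. Its quark-mass error is one order higher than that of the isospin analysis corrected for meson mixing. No relation to isospin-symmetric amplitudes can be accurate to a higher order than the sum rule.

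## 1. INTRODUCTION

### A. Overview of the problem

Section 5F of Rosner's lectures [1] obtains $\gamma$ from SU(3) relations among rates for $B$ decays to two light pseudoscalars [2]. Electroweak penguins are removed with the help of $B_s\to\pi^0\eta$, or of a triangle involving $B^+\to K^+\eta$ [3]. The error is of first order in the SU(3)-breaking parameter $\varepsilon\sim0.3$. The same is true of the later SU(3) and U-spin methods [4,5].

The isospin analysis of $B\to\pi\pi$ [6] gives $\alpha=\pi-\beta-\gamma$ more accurately, and the dominant electroweak penguins can be included in it [7]. Its quark-mass error is governed by

$$
r\equiv\frac{(m_{K^0}^2-m_{K^+}^2)_{\rm QCD}}{m_K^2-m_\pi^2}=\frac{m_d-m_u}{m_s-\hat m}\,[1+O(\varepsilon)]\simeq0.027 , \tag{1}
$$

where $\hat m=(m_u+m_d)/2$ and the kaon splitting is $6.2\times10^{-3}$ GeV$^2$ [8]. Meson mixing enters at order $r$ and has been studied in detail [9,10]. Isospin violation inside the penguin matrix elements enters at order $r\varepsilon$. To our knowledge it has not been related to measurable quantities. Here we determine the complete term of order $r\varepsilon$.

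To state the result, let $\mathcal B_f$ be the CP-averaged width for a final state $f$, divided by phase space. For a CP eigenstate with the usual asymmetries $C_f$ and $S_f$, define

$$
F_f(x)\equiv\mathcal B_f\,(1-D_f\cos2x-S_f\sin2x),\qquad D_f=\pm\sqrt{1-C_f^2-S_f^2}. \tag{2}
$$

The labels $+-$, $00$, $0\eta$ will denote $B^0\to\pi^+\pi^-$, $\pi^0\pi^0$, $\pi^0\eta$. We shall show that

$$
\boxed{\ \sqrt{2F_{00}(\tilde\alpha)}+2\theta\sqrt{F_{0\eta}(\tilde\alpha)}=\big[1-rX+O(r\sigma^2)\big]\sqrt{F_{+-}(\tilde\alpha)}\ } \tag{3}
$$

where

$$
X\equiv1-\sqrt{\frac{\mathcal B(K^+\pi^0)}{2\,\mathcal B(K^0\pi^+)}}-\sqrt{\frac{3\,\mathcal B(K^+\eta)}{2\,\mathcal B(K^0\pi^+)}},\qquad
\theta\equiv\sqrt3\,r\left[\frac{m_K^2-m_\pi^2}{m_\eta^2-m_\pi^2}-\frac12\right]. \tag{4}
$$

The angle $\tilde\alpha$ differs from $\alpha$ by the known electroweak shift of Eq. (7). The expansion parameter is $\sigma=\varepsilon+\zeta$, where $\zeta\sim0.2$ measures subleading amplitudes relative to the main penguin (Sec. 5B). Table 1 compares the methods.

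**Table 1.** Order of the error in the weak phase caused by light-quark masses.

| Method | Error |
|---|---|
| SU(3) and U-spin relations [1–5] | $\varepsilon$ |
| Isospin, with electroweak penguins [6,7] | $r$ |
| The same, corrected for $\pi^0$–$\eta$–$\eta'$ mixing [10] | $r\varepsilon$ |
| Eq. (3) | $r\sigma^2$ |

The comparison concerns charmless decays. The tree-level decays $B\to DK$ give $\gamma$ with a far smaller theoretical error [11], but they do not test the loop amplitudes. Long-distance electromagnetic effects and the operators $Q_{7,8}$ are not treated here.

### B. Plan of the paper

Section 2 sets out our assumptions. In Section 3 we show that the rates-only program of Ref. [1] cannot escape first-order SU(3) breaking. The sum rule is derived in Section 4 and converted into Eq. (3) in Section 5. Section 6 summarizes.

### C. Earlier work

The closest work is that of Gardner [9], who studied isospin violation using generalized factorization, and of Gronau and Zupan [10]. The latter bounded the effect of mixing on $\alpha$ by $1.4^\circ$, with a 30% uncertainty from SU(3) breaking and neglected annihilation. Grossman, Ligeti and Nir [12] have recently estimated the remaining penguin term by its order of magnitude. The first measurement of $S_{00}$, which Eq. (3) requires, was reported by Belle II [13]. That analysis quotes $1^\circ$–$2^\circ$ for the isospin-breaking effects it neglects.

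Several of our ingredients are known. The idea that isospin and SU(3) breaking belong to one octet is due to Coleman and Glashow [14]. The angle $\theta$ agrees with Leutwyler's result [15], apart from his factor for $\eta$–$\eta'$ mixing. The isospin limit of Eq. (3) follows from the work of Charles [16]. Other sum rules protected against first-order breaking appear in Refs. [17].

Section 3 uses reparametrization invariance [18]. Jung and Schacht [19] noted that general SU(3) breaking restores this invariance in $B\to DD$. The charmless case needs a separate argument, because there the tree and electroweak penguin operators are related.

## 2. AMPLITUDES AND FLAVOR SYMMETRY

### A. The weak Hamiltonian

Let $\lambda_i^q=V_{ib}^*V_{iq}$, with $q=d,s$. Up to flavor triplets, $Q_{9,10}$ are $3/2$ times the current-current operators $Q_{1,2}$ [4,7]. The Hamiltonian for $\bar b\to\bar q$ is therefore

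$$
H_q=\Lambda_q^+O_+^q+\Lambda_q^-O_-^q+\lambda_u^qO_u^q+\lambda_t^qO_t^q,\qquad \Lambda_q^\pm=\lambda_u^q+\kappa_\pm\lambda_t^q . \tag{5}
$$

Here $O_\pm^q\propto Q_1\pm Q_2$ are symmetric and antisymmetric in the flavors of the antiquarks $\bar u$ and $\bar q$, while $O_{u,t}^q$ are triplets. The constants are $\kappa_\pm=-\frac32(c_9\pm c_{10})/(c_1\pm c_2)\simeq\pm0.013$.

It is useful to regroup the terms as

$$
H_q=\Lambda_q^+\,\mathcal T_q+\lambda_t^q\,\mathcal P_q,\qquad \mathcal P_q=O_t^q-\kappa_+O_u^q+(\kappa_--\kappa_+)O_-^q . \tag{6}
$$

We denote matrix elements of $\mathcal T$ and $\mathcal P$ by $T$ and $P$. The operator $\mathcal P_d$ has $\Delta I=1/2$, and the interchange $d\leftrightarrow s$ turns it into $\mathcal P_s$.

Define $\tilde\alpha={\rm Arg}(-\lambda_t^d/\Lambda_d^+)$. Since $-\Lambda_d^+/\lambda_t^d=(\sin\beta/\sin\gamma)e^{-i\alpha}-\kappa_+$, we have

$$
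\cot\tilde\alpha=(1-\kappa_+)\cot\alpha-\kappa_+\cot\beta . \tag{7}
$$

Thus $\tilde\alpha$ and the measured $\beta$ determine $\gamma$.

### B. Dependence on the quark masses

We make the assumption on which spurion analyses of SU(3) breaking rest. There is a basis for the pseudoscalar octet in which the mass matrix and the weak matrix elements are smooth, flavor-covariant functions of $M={\rm diag}(m_u,m_d,m_s)$. We expand about the point where all three masses equal their average. Each power of $m_s-\hat m$ counts as $\varepsilon$, each power of $m_d-m_u$ counts as $r\varepsilon$, and we take $r\lesssim\varepsilon^2$. Factorization is not assumed.

The diagonal basis states are

$$
\pi_3=(u\bar u-d\bar d)/\sqrt2,\qquad \eta_8=(u\bar u+d\bar d-2s\bar s)/\sqrt6 ,
$$

and all other mesons are $q_i\bar q_j$ with a plus sign. The states $\pi_3$ and $\eta_8$ are degenerate in the SU(3) limit, so their mixing must be treated separately. The $\eta'$ is not degenerate with them, and its admixture is part of the smooth dependence on $M$.

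Amplitudes are bilinear in the flavor matrices of the two mesons. The $\pi^0\pi^0$ width therefore carries a factor $1/2$.

## 3. THE LIMIT OF RATE MEASUREMENTS

### A. Statement

Consider any set of flavor-tagged charmless rates $|A|^2$ and $|\bar A|^2$, including differential rates. Suppose that isospin is exact and $\sin\gamma\neq0$. Start from SU(3)-symmetric matrix elements, and change $\gamma$ to a nearby $\gamma'$ at fixed CKM mixing angles.

*Then there exist matrix elements, containing only first-order SU(3) breaking of size $O(\gamma'-\gamma)$, for which every rate is exactly unchanged.*

It follows that no function of the rates returns the true phase up to second-order breaking. On the same data it would have to equal both $\gamma$ and $\gamma'+O((\gamma'-\gamma)^2)$.

### B. Proof

Write $[ij;k]$ for the flavor tensor with antiquarks $i,j$ and quark $k$, so that $O_\pm^q=[uq;u]\pm[qu;u]$. The symmetric matrix elements of the four operators in Eq. (5) are linear functions $h_+,h_-,h_u,h_t$ of their flavor tensors.

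Let primes denote CKM factors at $\gamma'$. Choose phases $\phi_q$ and positive numbers $a_q$ such that $e^{i\phi_q}\Lambda_q^+=a_q\Lambda_q^{+\prime}$. Each of the pairs $(\Lambda_s^{+\prime},\Lambda_s^{-\prime})$ and $(\lambda_u^{q\prime},\lambda_t^{q\prime})$ spans the complex plane over the reals. Hence there are unique real numbers $b,c,v_j,n^q_{ij}$, with $i,j=u,t$, for which

$$
e^{i\phi_s}\Lambda_s^-=b\Lambda_s^{+\prime}+c\Lambda_s^{-\prime},\qquad
e^{i\phi_d}\Lambda_d^-=c\Lambda_d^{-\prime}+\sum_jv_j\lambda_j^{d\prime},\qquad
e^{i\phi_q}\lambda_i^q=\sum_jn^q_{ij}\lambda_j^{q\prime}. \tag{8}
$$

They depend smoothly on $\gamma'$. At $\gamma'=\gamma$ we have $a_q=c=1$, $b=v_j=0$ and $n^q_{ij}=\delta_{ij}$.

Let $\Pi=(M-\hat m)/(m_s-\hat m)={\rm diag}(0,0,1)$, and let $\Pi_{1,2}$ act on the first and second antiquark. Both $\Pi_1$ and $\Pi_2$ annihilate $O_+^d$, while

$$
(\Pi_1+\Pi_2)O_+^s=O_+^s,\qquad(\Pi_2-\Pi_1)O_+^s=O_-^s .
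$$

We also need the map

$$
Lq=\sum_k\Big\{[k,(1-\Pi)q;k]-[(1-\Pi)q,k;k]-[\Pi k,q;k]+[q,\Pi k;k]\Big\},
$$

which satisfies $Ld=O_-^d$ and $Ls=0$. Now set

$$
\begin{aligned}
h_+'(O)&=h_+\big([a_d+(a_s-a_d)(\Pi_1+\Pi_2)]O\big)+b\,h_-\big((\Pi_2-\Pi_1)O\big),\\
h_-'(O)&=c\,h_-(O),\\
h_j'(q)&=\sum_ih_i\big([n^d_{ij}(1-\Pi)+n^s_{ij}\Pi]\,q\big)+v_j\,h_-(Lq).
\end{aligned} \tag{9}
$$

These functions are covariant and at most linear in $M$, and their $M$-dependent parts are $O(\gamma'-\gamma)$. Inserting them in Eq. (5) and using Eq. (8) gives $A_q'=e^{i\phi_q}A_q$. All the coefficients are real, so also $\bar A_q'=e^{-i\phi_q}\bar A_q$. No rate has changed, as claimed.

The transformation does change the phase of $\bar A/A$. We therefore turn to mixing-induced asymmetries, which measure this phase.

## 4. A SUM RULE FOR THE ISOSPIN-VIOLATING PENGUIN

### A. Statement

In the isospin limit $P_{+-}=P_{00}$. Under the assumption of Sec. 2B alone, we shall show that

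$$
\boxed{\ w\equiv P_{+-}-P_{00}=-2\theta P_{0\eta}+rG+O(r\varepsilon^2)\ } \tag{10}
$$

where

$$
G\equiv\tfrac{1}{\sqrt2}\,P(B^+\to K^+\pi^0)+\sqrt{\tfrac32}\,P(B^+\to K^+\eta). \tag{11}
$$

Errors are quoted relative to a typical penguin matrix element. Annihilation and rescattering contributions may have any size.

### B. The direct term

Define

$$
f(m_u,m_d,m_s)=\sqrt2\,\langle\pi^+\pi_3|\mathcal P_d|B^+\rangle .
$$

The S-wave final state has $I=2$, and $\mathcal P_d$ has $\Delta I=1/2$. Thus $f$ vanishes whenever its first two arguments coincide, and

$$
f(m_u,m_d,m_s)=(m_d-m_u)\,\chi(m_u,m_d,m_s)
$$

with $\chi$ smooth.

Now interchange $d$ and $s$. The $B^+$ is unchanged, while $\pi^+\to K^+$ and

$$
\pi_3\to V_3\equiv(u\bar u-s\bar s)/\sqrt2=\tfrac12\pi_3+\tfrac{\sqrt3}{2}\eta_8 .
$$

Covariance gives

$$
G_0\equiv\sqrt2\,\langle K^+V_3|\mathcal P_s|B^+\rangle=(m_s-m_u)\,\chi(m_u,m_s,m_d).
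$$

The same function $\chi$ controls both amplitudes, so that

$$
f-\frac{m_d-m_u}{m_s-m_u}\,G_0=(m_d-m_u)\big[\chi(m_u,m_d,m_s)-\chi(m_u,m_s,m_d)\big]=O(r\varepsilon^2). \tag{12}
$$

Since $G_0=O(\varepsilon)$, the mass ratio on the left may be replaced by $r$. Replacing $\pi_3,\eta_8$ by the physical mesons turns $G_0$ into $G$, at a cost $O(r^2)$ in Eq. (12).

It remains to pass to the neutral $B$. The combination $P_{+-}-P(\pi_3\pi_3)-f$ is a pure $\Delta I=5/2$ amplitude. A $\Delta I=1/2$ operator needs two insertions of $m_d-m_u$ to produce it. Hence

$$
P_{+-}-P(\pi_3\pi_3)=rG+O(r\varepsilon^2). \tag{13}
$$

### C. The mixing term

The mixing angle is needed through order $r\varepsilon$, and so the mass matrix is needed through second order in $M$. A quadratic form on the octet decomposes as $\mathbf1+\mathbf8+\mathbf{27}$. The $\mathbf{27}$ first appears at second order, and does so once. For an octet field $\Phi$ the general form to this order is

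$$
m_0^2\,{\rm Tr}\,\Phi^2+2\,{\rm Tr}(N\Phi^2)+k\,({\rm Tr}\,M\Phi)^2 ,
$$

with $N$ diagonal. Let $x_3=-(m_d-m_u)/\sqrt2$ and $x_8=-2(m_s-\hat m)/\sqrt6$. Then $m_{K^0}^2-m_{K^+}^2=N_d-N_u$, and

$$
\mathcal M^2_{38}=\frac{N_u-N_d}{\sqrt3}+kx_3x_8,\qquad \mathcal M^2_{88}=\frac{4m_K^2-m_\pi^2}{3}+kx_8^2 .
$$

We eliminate $k$ using $x_3/x_8=(\sqrt3\,r/2)[1+O(\varepsilon)]$. The result is

$$
\mathcal M^2_{38}=\frac{\sqrt3\,r}{2}\,(\mathcal M^2_{88}-m_\pi^2)-\sqrt3\,r\,(m_K^2-m_\pi^2)+O(r\varepsilon^3). \tag{14}
$$

The admixture of $\eta_8$ in the $\pi^0$ is $-\mathcal M^2_{38}/(m_\eta^2-m_\pi^2)$. This equals the $\theta$ of Eq. (4) up to $O(r\varepsilon^2)$; numerically $\theta=0.014$. Consequently

$$
P_{00}=P(\pi_3\pi_3)+2\theta P_{0\eta}+O(r\varepsilon^2).
$$

Together with Eq. (13), this proves Eq. (10).

### D. The order of the remainder cannot be improved

Let $Y_{1,2}$ be the flavor matrices of the final mesons, and let $B$ and $q$ be the flavor vectors of the spectator and of the operator. Add to the triplet amplitude a term proportional to

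$$
B\,(Y_1WY_2+Y_2WY_1)\,q ,
$$

where $W$ is a polynomial in $M$. Such a term is allowed by Sec. 2B, and at leading order it shifts $w$ in proportion to $W_u-W_d$. In the following, $\hat m$ and $m_s$ are constants equal to their physical values.

*1. The choice $W=M-\hat m$* shifts $w$ at order $r\varepsilon$. In the isospin limit it changes no $B^+$ or $B^0$ amplitude to $\pi\pi$, $\pi\eta$ or $\pi\eta'$. These are the amplitudes used in Ref. [10], so they cannot determine $w$ at this order.

*2. The choice $W=(M-\hat m)(M-m_s)$* gives $W_u-W_d=(m_d-m_u)(m_s-\hat m)$, a shift of order $r\varepsilon^2$. In the isospin limit $W$ vanishes identically. Hence no expression for $w$ in terms of meson masses and isospin-symmetric amplitudes can have an error of higher order than Eq. (10).

## 5. DETERMINATION OF THE WEAK PHASE

### A. Penguin magnitudes

For the three CP-even states in Eq. (3), we absorb the $B^0$–$\bar B^0$ mixing phase into the amplitudes:

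$$
\mathcal A=|\lambda_t^d|P-|\Lambda_d^+|e^{-i\tilde\alpha}T,\qquad \bar{\mathcal A}=|\lambda_t^d|P-|\Lambda_d^+|e^{i\tilde\alpha}T .
$$

For distinct mesons, $|\mathcal A|^2+|\bar{\mathcal A}|^2=2\mathcal B_f$ and $\bar{\mathcal A}\mathcal A^*=\mathcal B_f(D_f+iS_f)$. Therefore

$$
F_f(x)=\tfrac12\big|e^{ix}\mathcal A-e^{-ix}\bar{\mathcal A}\big|^2=2\,\Big|\,|\lambda_t^d|P_f\sin x-|\Lambda_d^+|T_f\sin(x-\tilde\alpha)\Big|^2 . \tag{15}
$$

For $\pi^0\pi^0$ the left side is $2F_{00}$. At $x=\tilde\alpha$ the tree amplitude drops out. Isospin violation in $T$, including its $\Delta I=5/2$ part, thus has no effect on Eq. (3). This is our reason for not using $B^+\to\pi^+\pi^0$ in that equation.

### B. Elimination of the strong phases

In the SU(3) limit the triplet amplitude is $p\,B\{Y_1,Y_2\}q+e\,(B\cdot q)\,{\rm Tr}(Y_1Y_2)$. We now make one further assumption. Each of the following is at most of order $\zeta|p|$:

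- the penguin annihilation amplitude $e$;
- the contribution of $O_-$ to $P$;
- the quantities $\Lambda_s^+T/\lambda_t^s$ in $|\Delta S|=1$ decays.

This is the familiar dominance of the gluonic penguin. The rates [20] for $B_s\to\pi^+\pi^-$ and $B^+\to\pi^+\pi^0$, compared with $B^+\to K^0\pi^+$, indicate $\zeta\sim0.2$.

*1. The mixing term.* Both $P_{+-}$ and $-\sqrt3P_{0\eta}$ equal $p[1+O(\sigma)]$. Their relative phase is $O(\sigma)$, so

$$
-{\rm Re}\,(P_{0\eta}/P_{+-})=|P_{0\eta}/P_{+-}|+O(\sigma^2). \tag{16}
$$

*2. The direct term.* Consider the combination of full $B^+$ amplitudes

$$
\mathcal D=A(K^0\pi^+)-\tfrac1{\sqrt2}A(K^+\pi^0)+\sqrt{\tfrac32}\,A(K^+\eta).
$$

Up to sign conventions, $\mathcal D=0$ is the triangle of Refs. [1,3]. The final state has U-spin $3/2$, which a U-spin doublet operator cannot reach from the singlet $B^+$. In the SU(3) limit the $T$ and $P$ parts of $\mathcal D$ therefore vanish separately. The $T$ part of $\mathcal D/\lambda_t^s$ is then $O(\zeta\varepsilon)$.

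The $P$ part differs from $G$ by $\sqrt2P(K^+\pi^0)-P(K^0\pi^+)$, which is the $I=3/2$ amplitude. The triplet operators are isoscalar and contribute to it only at $O(r)$. The operator $O_-^s$ contributes at $O(\zeta\varepsilon)$, because in the SU(3) limit it cannot produce a final $\mathbf{27}$ [4]. Thus

$$
G=\mathcal D/\lambda_t^s+O(\sigma^2).
$$

The same relation, with the same $G$, holds for the CP-conjugate decays.

Write $A(K^0\pi^+)$, $\sqrt2A(K^+\pi^0)$ and $-\sqrt6A(K^+\eta)$ as $\lambda_t^sp(1+z_i)$, with $i=1,2,3$. Each $z_i$ is $O(\sigma)$, and

$$
G/p=z_1-\tfrac12z_2-\tfrac12z_3+O(\sigma^2).
$$

Let $\bar z_i$ be the corresponding quantities for $B^-$ decays. The square root of each normalized CP-averaged rate is $1+\frac12{\rm Re}(z_i+\bar z_i)+O(\sigma^2)$. Substituting in Eq. (4) gives $X={\rm Re}(G/p)+O(\sigma^2)$. Since $G/p$ is itself $O(\sigma)$, we may replace $p$ by $P_{+-}$:

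$$
{\rm Re}\,(G/P_{+-})=X+O(\sigma^2). \tag{17}
$$

*3. The result.* We have $|P_{00}/P_{+-}|=1-{\rm Re}(w/P_{+-})+O(r^2)$. Equations (10), (16) and (17) then give

$$
|P_{00}|+2\theta\,|P_{0\eta}|=[1-rX+O(r\sigma^2)]\,|P_{+-}| .
$$

By Eq. (15), this is Eq. (3).

### C. The error in the angle

Let $\delta={\rm Arg}[(T_{+-}-T_{00})/P_{+-}]$. In the isospin limit $|\Lambda_d^+(T_{+-}-T_{00})|^2=2\mathcal B_{+0}$, where $\mathcal B_{+0}$ refers to $B^+\to\pi^+\pi^0$. Differentiating Eq. (15), we find

$$
\frac{d}{dx}\ln\sqrt{\frac{2F_{00}}{F_{+-}}}\ \bigg|_{x=\tilde\alpha}=2\sqrt{\frac{\mathcal B_{+0}}{F_{+-}}}\,\cos\delta+O(r).
$$

Provided $\cos\delta$ is not small, the root of Eq. (3) is simple and its error is $O(r\sigma^2)$. The usual discrete ambiguities remain. Relative to the root $\alpha_0$ of the uncorrected equation $2F_{00}=F_{+-}$, the shift is

$$
\tilde\alpha-\alpha_0=-\frac{2\theta\sqrt{F_{0\eta}}+rX\sqrt{F_{+-}}}{2\sqrt{\mathcal B_{+0}}\,\cos\delta}+O(r\sigma^2). \tag{18}
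$$

### D. Numerical size

The following estimates use the rounded values in Table 2 and $\tau(B^+)/\tau(B^0)=1.076$. They are illustrations rather than a fit.

**Table 2.** Branching ratios in units of $10^{-6}$ [20].

| $B^+$ mode | Value | $B^0$ mode | Value |
|---|---|---|---|
| $K^0\pi^+$ | $23.9\pm0.6$ | $\pi^+\pi^-$ | $5.4\pm0.2$ |
| $K^+\pi^0$ | $13.2\pm0.4$ | $\pi^0\pi^0$ | $1.55\pm0.17$ |
| $K^+\eta$ | $2.4\pm0.4$ | $\pi^0\eta$ | $0.41\pm0.17$ |
| $\pi^+\pi^0$ | $5.3\pm0.3$ | $\pi^0\eta'$ | $1.2\pm0.6$ |
| $K^+\bar K^0$ | $1.3\pm0.2$ | | |

*1. The shift.* Take $\tilde\alpha=90^\circ$, $S_{+-}=-0.67$, $C_{+-}=-0.31$ and $D_{+-}<0$. Then $F_{+-}=1.8$ in the units of the $B^0$ entries. At this angle

$$
2\mathcal B_{00}S_{00}-\mathcal B_{+-}S_{+-}=2\sqrt{\mathcal B_{+0}F_{+-}}\,\cos\delta .
$$

The central value $S_{00}=0.61$ [13] gives $\cos\delta\simeq0.9$, and we use $\cos\delta=1$.

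The $B^+$ rates give $X=0.09\pm0.04$, so the direct term in Eq. (18) is about $-0.04^\circ$. The asymmetries in $\pi^0\eta$ have not been measured. However, $F_{0\eta}\le2\mathcal B_{0\eta}$, which puts the mixing term between $0$ and $-0.33^\circ$ for the central branching ratio. The total shift is thus negative and no larger in magnitude than about $0.4^\circ$, up to the remainder.

*2. A test.* The small $K^+\eta$ amplitude could be sensitive to higher orders, so a second determination of $G$ is useful. Through first order in $m_s-\hat m$, the general triplet amplitude for $B^+$ decay is

$$
p_q\,B\{Y_1,Y_2\}q+k_1B(Y_1\Pi Y_2+Y_2\Pi Y_1)q+k_2\big[BY_1q\,{\rm Tr}(\Pi Y_2)+BY_2q\,{\rm Tr}(\Pi Y_1)\big].
$$

It gives $G=-(k_1+k_2)$, $P(K^+\bar K^0)=p_d+k_1$ and $P(\pi^+\eta)=2(p_d-k_2)/\sqrt6$. Isospin gives $P(\pi^+\eta)=-\sqrt2P_{0\eta}$. Hence

$$
G=-\sqrt3\,P_{0\eta}-P(K^+\bar K^0)+O(\sigma^2). \tag{19}
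$$

The right side is again a $\mathbf{27}$ amplitude, so $O_-$ affects only the remainder. If penguins saturate the $\pi^0\eta$ and $K^+\bar K^0$ rates, Eq. (19) gives $X=0.0\pm0.3$, in agreement with the value above.

*3. The remainder.* A coefficient of unity in the $O(r\sigma^2)$ term of Eq. (3) corresponds to $0.47^\circ\times\sigma^2$, or about $0.1^\circ$. The lightness of the $\eta'$ may enhance this.

To estimate that effect, add the singlet to the basis. At leading order $\mathcal M^2_{30}=(\sqrt3\,r/2)\mathcal M^2_{80}$, and Eqs. (13), (14) and (19) lead to

$$
w\simeq-rP(K^+\bar K^0)-2\sqrt3\,r\sum_{n=\eta,\eta'}\langle n|\eta_8\rangle\,\frac{m_K^2-m_\pi^2}{m_n^2-m_\pi^2}\,P(\pi^0n). \tag{20}
$$

The $\eta'$ term is $O(r\varepsilon^2)$, as Eq. (10) requires. For $|\langle\eta'|\eta_8\rangle|=1/3$ and the central $\pi^0\eta'$ rate, it shifts the angle by at most $0.16^\circ$. We therefore estimate the remainder at $0.1^\circ$–$0.2^\circ$. Its order has been derived, but this numerical size is not a bound.

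## 6. CONCLUSIONS

Flavor symmetry and rate measurements alone cannot determine $\gamma$ from charmless decays beyond first order in SU(3) breaking. When mixing-induced asymmetries are included, SU(3) breaking can be used to calibrate the isospin analysis. The defect of the $K\pi$–$K\eta$ triangle, originally proposed for measuring $\gamma$, exhibits the direct isospin-violating penguin matrix element of $B\to\pi\pi$ magnified by $1/r\simeq37$.

The resulting Eq. (3) lowers the quark-mass error in the weak phase from $O(r\varepsilon)$ to $O(r\sigma^2)$. Present branching ratios indicate a correction of at most about $0.4^\circ$, with an estimated remainder of $0.1^\circ$–$0.2^\circ$.

Full use of the result requires a precise $S_{00}$ and a first measurement of the CP asymmetries in $B^0\to\pi^0\eta$. The tag-side method of Ref. [13] needs no signal vertex and applies in principle to both. At that precision one must also include $Q_{7,8}$ and the electromagnetic corrections [21], which at first order add to the effects found here.
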